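\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\def\pd{\partial}
\def\ext{{\rm ext}}
\def\cH{{\cal H}}
\def\cB{{\cal B}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cR{{\cal R}}
\def\cA{{\cal A}}
\def\cO{{\cal O}}
\def\Lie{{\cal L}}
\def\bx{{\bf x}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Positivity of $W$ and Weak Cosmic Censorship\\[4pt] in Gedanken Experiments at All Orders}

\vspace{30pt}
\underline{ABSTRACT}
\end{center}

Gedanken experiments preserve the horizon of a near-extremal black hole at every perturbative order, provided that $W=(\pd S/\pd T)_{Q;T=0}$ is positive. We derive this sign from a strict form of the null energy condition. The proof applies to stationary black holes with a regular near-horizon limit, rotating or not, in Einstein gravity coupled to neutral scalars and abelian gauge fields in any dimension $D\ge4$. For asymptotically flat black holes we obtain a sharp lower bound on $W$ in terms of the near-horizon geometry alone. In four dimensions, with the dominant energy condition, it implies $W\ge 2\sqrt\pi\,S_\ext^{3/2}$. An exact solution with ghost fields has $W<0$, so the energy condition cannot be dropped.

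\newpage

\section{Introduction}

Penrose's Weak Cosmic Censorship Conjecture (WCCC) asserts that the singularities produced by gravitational collapse are invisible from infinity \cite{Penrose}. A classic test is to throw matter into a black hole and ask whether its charge or spin can be pushed past the extremal value. Wald found that test particles cannot do this to an extremal Kerr-Newman (KN) black hole \cite{Wald}. Hubeny found an apparent violation slightly away from extremality \cite{Hubeny}, and Sorce and Wald showed that it disappears once all second-order effects are included \cite{SW}.

Characterizing physical processes by the second law \cite{LinNing} makes the test independent of the particular solution. Let $X$ be the excess of the final mass over the extremal mass at the final charges. Wu, Khodabakhshi and L\"u (WKL) bounded $X$ at second order \cite{WKL}. Lu, Wu and L\"u (LWL) extended the bound to all orders in the perturbation parameter $\lambda$ and the initial temperature $T$ \cite{LWL}:
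\be
X\ge\frac1{2W}\Big[\sum_{k\ge1}\frac1{k!}\big(W_kT^k-\lambda^k\delta^kS_\ext\big)\Big]^2+\cdots,\qquad
W_k=\Big(\frac{\pd^kS}{\pd T^k}\Big)_{Q;T=0},\label{LWL}
\ee
where $W=W_1$. The horizon therefore survives if $W>0$.

The sign of $W$ is an input to this result, and LWL closed their paper by asking what enforces it. WKL gave a proof for static, spherically symmetric black holes. In general they argued that $W<0$ would require two black holes with equal mass and charges. Such non-uniqueness is common, however, in higher dimensions and in theories with scalars. Later work has treated dilatonic black holes outside the LWL class \cite{LaiWen}, quantum negative energy \cite{Kh}, and a trapped-surface criterion that excludes particular final states \cite{FYY}. The quantity $W/4\pi^2$ is also the Schwarzian coupling of the throat \cite{MSY,Kh}, and its sign decides thermodynamic stability at low temperature (see e.g.\ \cite{Bueno}). To our knowledge there has been no general proof of this sign beyond spherical symmetry.

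In this paper we prove that $W>0$ for a broad class of black holes, using neither a uniqueness theorem nor an explicit solution. We also determine how small $W$ can be. For an asymptotically flat black hole in $D=n+2$ dimensions,
\be
W\ \ge\ \frac{\pi n}{2}\,\Omega_n^{1/n}\Big(\int_\cH\Gamma^{\frac n{n-1}}\,dA\Big)^{\frac{n-1}n}.\label{sharp}
\ee
Here $\cH$ is a cross-section of the extremal horizon, $\Gamma$ is the squared AdS$_2$ radius as a function on $\cH$, and $\Omega_n$ is the area of the unit $n$-sphere. The Reissner-Nordstr\"om (RN) black hole saturates \eqref{sharp} in every dimension.

The proof has a local part and a global part. The local part identifies $W$ with $\frac\pi2\int\Gamma\theta\,dA$, where $\theta$ is the rate at which ingoing light rays converge at the horizon. In spherical symmetry this is the familiar relation between the near-extremal entropy and the slope of the AdS$_2$ dilaton \cite{MSY}. The integral itself was introduced by Li and Lucietti \cite{LL}, who showed that it is gauge invariant and imposed its positivity as a condition on deformations of extremal horizons. The global part derives this positivity by tracing the light rays back to the far region. It adapts the argument that trapped surfaces cannot be seen from infinity \cite{CGS}, and the volume-comparison method for Willmore and Sobolev inequalities in Riemannian geometry \cite{AFM,XWang,Brendle}.

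Sec.~\ref{sec:setup} states the assumptions and the result. The local and global parts of the proof occupy Secs.~\ref{sec:local} and \ref{sec:global}. In Sec.~\ref{sec:ged} we return to the gedanken experiments. In Sec.~\ref{sec:ex} we test the formulae on the KN black hole and exhibit a black hole with $W<0$. Sec.~\ref{sec:con} contains our conclusions. Appendix \ref{app:CS} adds Chern-Simons couplings in five dimensions.

\section{The Setup}\label{sec:setup}

We set $G=\hbar=1$ and take $n\ge2$. The action is
\be
I=\frac1{8\pi}\int d^{n+2}x\sqrt{-g}\,\Big(\tfrac12R+L\Big),
\ee
where $L$ is a smooth function of neutral scalars $\varphi^A$ and of finitely many invariants polynomial in $\pd\varphi^A$ and $F^I=dA^I$. We define $L_A$, $P_A$, $H_I$ and the stress tensor by
\be
\delta L=L_A\delta\varphi^A-P_A^\mu\pd_\mu\delta\varphi^A-\tfrac12H_I^{\mu\nu}\delta F^I_{\mu\nu}
+\tfrac12(T^{\mu\nu}-Lg^{\mu\nu})\delta g_{\mu\nu}.\label{dL}
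\ee
Covariance gives $T^\mu{}_\nu=P_A^\mu\pd_\nu\varphi^A+H_I^{\mu\lambda}F^I_{\nu\lambda}+L\delta^\mu_\nu$, and the field equations are
\be
G_{\mu\nu}=T_{\mu\nu},\qquad \nabla_\mu P_A^\mu+L_A=0,\qquad\nabla_\mu H_I^{\mu\nu}=0.\label{eom}
\ee
We make four assumptions.

\medskip\noindent{\bf (A1) Energy condition.} For every null vector $\ell$,
\be
T(\ell,\ell)\ge c\Big(\sum_A(\ell\cdot\pd\varphi^A)^2+\sum_I|\iota_\ell F^I|^2\Big),\label{NEC}
\ee
where $c$ is a positive continuous function of the fields. Both sums are nonnegative, so this is a strict form of the null energy condition. It holds for two-derivative theories with positive definite kinetic matrices, whatever the scalar potential and axionic couplings. It also holds for Born-Infeld theory.

\medskip\noindent{\bf (A2) Black holes.} For each small $T>0$ we have a solution invariant under $\pd_t$ and under a set, possibly empty, of commuting rotations $m_i$ that preserve $t$. Its future horizon is a Killing horizon of $\xi=\pd_t+\Omega_H^im_i$, with surface gravity $\kappa=2\pi T$ and compact connected cross-section $\cH$. The exterior together with this horizon is $\mathbb R_t\times\Sigma$. The fields are smooth and the slices of constant $t$ are spacelike, up to and including the horizon, as in ingoing Kerr-Schild coordinates. Every exterior point can send signals to, and receive signals from, a far region of one of the following two types.
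\begin{itemize}
\item[(a)] {\it Flat asymptotics.} $\Sigma$ is the union of a compact set and the exterior of a ball in $\mathbb R^{n+1}$, and $g_{\mu\nu}\to\eta_{\mu\nu}$ as $|\bx|\to\infty$.
\item[(b)] {\it General asymptotics.} We cut $\Sigma$ off at an enclosing surface $\cB$, so that it is compact with boundary $\cH\cup\cB$. The far region is the tube $\mathbb R\times\cB$, on which $\pd_t$ is timelike. The outward past-directed null normal $N$ of $\cB$, normalized by $g(N,\pd_t)=1$, has expansion at least $b$, where $b>0$ is independent of $T$.
\end{itemize}
Condition (b) says that light sent inward from $\cB$ converges. Large spheres have this property with anti-de Sitter asymptotics, as do their analogues with Kaluza-Klein asymptotics.

Near the horizon we use Gaussian null coordinates based on a rotationally invariant cut, with $\xi=\pd_v$ and $r>0$ outside:
\be
ds^2=2dv\,dr+(-2\kappa r+r^2f)\,dv^2+2rh_a\,dx^adv+\gamma_{ab}\,dx^adx^b.\label{GNC}
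\ee
The null vector $\pd_r$ is past-directed. On $\cH$ we define
\be
\theta=\pd_r\log\sqrt\gamma,\qquad E^I=F^I_{rv},\qquad\sigma_I=H_I^{vr},\qquad\rho=-T_{vr},
\ee
and we write $a^I$ and $B^I=da^I$ for the pullbacks of $A^I$ and $F^I$. We call $z=(\gamma,h,\varphi,E,a)|_{r=0}$ the horizon data. The entropy is $S=\cA/4$, where $\cA=\int dA$ is the horizon area. Integrals are over $\cH$ unless stated otherwise.

The charges are held fixed along the family. For the magnetic charges this means that the gauge bundles, and the action of the rotations on them, do not depend on $T$. The functions $\psi_i^I=\iota_{m_i}A^I$, computed in an invariant gauge, are then globally defined, with $d\psi_i^I=-\iota_{m_i}F^I$ and $\delta\psi^I_i=\iota_{m_i}\delta A^I$. The electric charges and angular momenta are
\be
Q_I=\frac1{8\pi}\int\sigma_I\,dA,\qquad J_i=\frac1{16\pi}\int\big(h\cdot m_i+2\psi_i^I\sigma_I\big)dA.\label{charges}
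\ee
These equal the charges at infinity. For $Q_I$ this is Gauss's law. For $J_i$ it holds because, by \eqref{eom}, $\nabla_\nu(\nabla^\mu m_i^\nu+\psi_i^IH_I^{\mu\nu})$ is proportional to $m_i^\mu$, which has no flux through an invariant hypersurface.

\medskip\noindent{\bf (A3) Extremal limit.} There is a smooth near-horizon solution of \eqref{eom}. By this we mean a metric \eqref{GNC} with $\kappa=0$, together with
\be
F^I=d(rE^Idv)+B^I,\label{NHF}
\ee
where $f,h,\gamma,\varphi,E,B$ are independent of $r$. Its data $z_0$ satisfy
\be
\varepsilon\equiv\|z_T-z_0\|_{C^2(\cH)}=o(\sqrt T).\label{rate}
\ee
Moreover, for each fixed $C$ and small $T$, the coordinates \eqref{GNC} cover the throat $0\le r\le CT$, which is disjoint from the far region. In the throat, $(f,h,\gamma)$ converge uniformly to their near-horizon values as $T\to0$.

If the fields are smooth down to $T=0$, then (A3) holds with $\varepsilon=\cO(T)$. The weaker condition \eqref{rate} also allows data that approach their limit as a fractional power of $T$ greater than $1/2$. This is useful because extremal black holes often fail to be smooth at the horizon \cite{HKS}.

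For any $(\gamma,h)$ on $\cH$, the kernel of $u\mapsto\nabla\cdot(\nabla u+hu)$ is spanned by a positive function \cite{LR}. Let $\Gamma$ be this function for $z_0$, and define, on the near-horizon solution,
\be
K^a=\nabla^a\Gamma+\Gamma h^a,\qquad\nabla\cdot K=0,\qquad\beta=h\cdot K-\Gamma f.\label{Kdef}
\ee
We shall see that $K$ is a Killing vector. It describes the rotation of the throat.

\medskip\noindent{\bf (A4) Rotation.} The throat rotates along a symmetry of the black holes: $K=k^im_i$ with constant $k^i$.

Since $\Gamma$ is unique up to scale, $K$ commutes with the $m_i$. Hence (A4) is automatic when the $m_i$ generate a maximal torus of isometries of $\cH$. This includes axisymmetric spherical horizons in $D=4$, and $S^n$ horizons with $[(n+1)/2]$ rotations. It is also automatic when $h$ is exact, as for a simply connected static horizon, because then $K=0$.

\medskip
We can now state the result. {\it Under (A1)--(A4), $\beta$ is a positive constant. Scale $\Gamma$ so that $\beta=1$ and put $y=r/\Gamma$. The near-horizon metric is then
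\be
ds^2=\Gamma\,(2dv\,dy-y^2dv^2)+\gamma_{ab}(dx^a+yK^adv)(dx^b+yK^bdv),\label{NHG}
\ee
and the entropy at fixed charges is
\be
S-S_\ext=\frac\pi2\,T\int\Gamma\theta\,dA+o(T).\label{formula}
\ee
In case (a), $W=\lim_{T\to0}(S-S_\ext)/T$ obeys \eqref{sharp}. In case (b) it obeys
\be
W\ge\frac{\pi b}2\int\Gamma\,dA>0.\label{general}
\ee
If the limit defining $W$ does not exist, both bounds hold for the lower limit.}

\section{$W$ as a horizon integral}\label{sec:local}

We shall use a simple fact about boost weights. In a null frame $(\ell,\underline\ell,e_a)$, the only components of $\pd\varphi^A$ and $F^I$ with positive weight are $\ell\cdot\pd\varphi^A$ and $F^I(\ell,e_a)$. The tensors $P_A$ and $H_I$ are covariant polynomials with smooth scalar coefficients. Hence every term in $P_A\cdot\ell$ and $H_I(\ell,e_a)$ contains one of these components as a factor. Likewise, when these components vanish, quantities of weight zero do not depend on the components of negative weight.

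\subsection{The horizon constraint and its variation}

At $r=0$ the Ricci tensor of \eqref{GNC} has the standard components \cite{MI,KL}
\begin{align}
R_{vv}&=0,\qquad R_{vr}=f+\tfrac12\nabla\cdot h-\tfrac12h^2-\kappa\theta,\nn\\
R_{ab}&=\cR_{ab}+\nabla_{(a}h_{b)}-\tfrac12h_ah_b-\kappa\,\pd_r\gamma_{ab},\label{Ricci}
\end{align}
where $\nabla_a$ and $\cR_{ab}$ belong to $\gamma$. From $R_{vv}=0$ and \eqref{NEC} we get $F^I_{va}=0$ on the horizon. By the boost-weight fact, $L$ and $\sigma_I$ depend there only on $z$, and $\rho=\sigma_IE^I-L$. Since $G_{vr}=-\frac12\gamma^{ab}R_{ab}$, the $vr$ Einstein equation reads
\be
\cE[z]\equiv\cR+\nabla\cdot h-\tfrac12h^2-2\rho=2\kappa\theta.\label{constraint}
\ee

We integrate the left side against the fixed function $\Gamma$:
\be
Z[z]=\int\Gamma\,\cE[z]\,dA=\int\big(\Gamma\cR-h\cdot\nabla\Gamma-\tfrac12\Gamma h^2-2\Gamma\rho\big)dA.
\ee
We need the first variation of $Z$ at $z_0$ for an arbitrary $\delta z$, which need not satisfy any field equation. It is convenient to use the densities $\hat h_a=\sqrt\gamma\,h_a$ and $\hat\sigma_I=\sqrt\gamma\,\sigma_I$. In the variation of $\sqrt\gamma\,\rho$ the terms in $\delta E^I$ cancel, and \eqref{dL} gives
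\be
\delta(\sqrt\gamma\,\rho)=E^I\delta\hat\sigma_I-\sqrt\gamma\Big(\tfrac12T^{ab}\delta\gamma_{ab}+L_A\delta\varphi^A-P_A^a\pd_a\delta\varphi^A-\tfrac12H_I^{ab}\delta B^I_{ab}\Big).\label{drho}
\ee
The coefficient of $\delta\hat h_a$ in $\delta Z$ is $-K^a$. The coefficient of $\sqrt\gamma\,\delta\gamma_{ab}$ is
\be
\Gamma\big(T^{ab}-\cR^{ab}+\tfrac12\cR\gamma^{ab}\big)+\nabla^a\nabla^b\Gamma-\gamma^{ab}\nabla^2\Gamma+h^{(a}\nabla^{b)}\Gamma+\tfrac12\Gamma h^ah^b+\tfrac14\Gamma h^2\gamma^{ab}.\label{coef}
\ee
At $\kappa=0$, the Einstein equations and \eqref{Ricci} give
\be
T_{ab}-\cR_{ab}+\tfrac12\cR\gamma_{ab}=\nabla_{(a}h_{b)}-\tfrac12h_ah_b-\big(f+\nabla\cdot h-\tfrac34h^2\big)\gamma_{ab}.
\ee
Using $\nabla\cdot K=0$, we find that \eqref{coef} reduces to $\nabla^{(a}K^{b)}+\beta\gamma^{ab}$. For the matter terms we introduce
\begin{align}
\chi^I&=\Gamma E^I,&\zeta^I&=d\chi^I+\iota_KB^I,\nn\\
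p_A&=\nabla_a(\Gamma P_A^a)+\Gamma L_A,&j_I^b&=\nabla_a(\Gamma H_I^{ab})+\sigma_IK^b.\label{pj}
\end{align}
After an integration by parts we arrive at
\begin{align}
\delta Z={}&\int\Big[\big(\nabla^{(a}K^{b)}+\beta\gamma^{ab}\big)\delta\gamma_{ab}+2p_A\delta\varphi^A+2j_I\cdot\delta a^I\Big]dA\nn\\
&-\int\Big[K\cdot\delta\hat h+2\chi^I\delta\hat\sigma_I+2\hat\sigma_I\,K\cdot\delta a^I\Big]d^nx.\label{dZ}
\end{align}

\subsection{Symmetry of the extremal horizon}\label{sec:rigid}

We next show that
\be
\nabla_{(a}K_{b)}=0,\qquad p_A=0,\qquad j_I=0,\qquad\zeta^I=0,\qquad K\cdot\nabla\Gamma=0,\qquad d\beta=0.\label{rigid}
\ee
This is the rigidity theorem for extremal horizons. It is due to Dunajski and Lucietti in vacuum \cite{DL} and to Colling for general matter obeying energy conditions \cite{Colling}; see also \cite{KLR,CDKL}. We include a short derivation from \eqref{dZ}, so as to have it in precisely the form and for the Lagrangians that we need.

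Let $\delta$ be the Lie derivative along a vector field $V$ on $\cH$, with $\delta a^I=\iota_VB^I$ up to an exact form. Then $\delta Z=\int\Gamma\,\Lie_V(\sqrt\gamma\,\cE)\,d^nx=0$, because $\cE[z_0]=0$. We first take $V=K$ and $\delta a^I=\zeta^I$. The second line of \eqref{dZ} is then a total derivative, and the $\beta$ term vanishes since $\nabla\cdot K=0$. Hence
\be
\int\Big(|\nabla_{(a}K_{b)}|^2+p_A\,K\cdot\pd\varphi^A+j_I\cdot\zeta^I\Big)dA=0.\label{sumsq}
\ee

The matter terms here form a null component of the stress tensor. To see this, use on the near-horizon solution the null frame
\be
\ell=\pd_v-yK^a\pd_a+\cO(y^2)\,\pd_r,\qquad\underline\ell=\pd_r,\qquad e_a=\pd_a+y\,\pd_a\Gamma\,\pd_r,
\ee
where $y=r/\Gamma$. With the index lowered, $\ell$ is $dr-y\,d\Gamma+\cO(y^2)\,dv$ and $e_a$ is $\gamma_{ab}(dx^b+yK^bdv)$. At $r=0$ we have $P_A^r=H_I^{rb}=0$, and the matter equations give $\pd_rP_A^r=-\nabla_aP_A^a-L_A$ and $\pd_rH_I^{rb}=-\nabla_aH_I^{ab}$. Together with \eqref{NHF}, these imply, up to $\cO(y^2)$,
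\begin{align}
\ell\cdot\pd\varphi^A&=-y\,K\cdot\pd\varphi^A,&F^I(\ell,e_a)&=-y\,\zeta^I_a,\nn\\
P_A\cdot\ell&=-y\,p_A,&H_I(\ell,e_a)&=-y\,j_{Ia}.\label{weights}
\end{align}
Thus $T(\ell,\ell)=y^2(p_A\,K\cdot\pd\varphi^A+j_I\cdot\zeta^I)+\cO(y^3)$. Now \eqref{NEC} and \eqref{sumsq} force $K$ to be a Killing vector, with $K\cdot\pd\varphi^A=0$ and $\zeta^I=0$. The components in the first line of \eqref{weights} are then $\cO(y^2)$. By the boost-weight fact so are those in the second line, which gives $p_A=0$ and $j_I=0$.

The divergence of $j_I=0$ gives $\Lie_K\hat\sigma_I=0$, and the exterior derivative of $\zeta^I=0$ gives $\Lie_KB^I=0$. Therefore $\Lie_K\rho=0$ by \eqref{drho}. Put $u=K\cdot\nabla\log\Gamma$ and $Y=\Lie_Kh$. Since $h=K/\Gamma-\nabla\log\Gamma$, we have $Y=-\nabla u-uK/\Gamma$. Applying $\Lie_K$ to $\cE=0$ gives $\nabla\cdot Y=h\cdot Y$, or equivalently
\be
\nabla\cdot(\Gamma Y)-K\cdot Y=0.
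\ee
Multiplying by $u$ and integrating, we find $\int\Gamma|Y|^2dA=0$, so $\Lie_Kh=0$. It follows that $K\cdot\nabla\Gamma$ solves the same equation as $\Gamma$ and is a constant multiple of it. Its integral is zero, so it vanishes.

Finally we take an arbitrary $V$, with $\delta a^I=\iota_VB^I$. After integration by parts the second line of \eqref{dZ} becomes $\int V\cdot(\Lie_K\hat h+2\hat\sigma_I\zeta^I)\,d^nx=0$. What remains is $\int\beta\,\nabla\cdot V\,dA=0$, so $\beta$ is constant. This proves \eqref{rigid}. In particular,
\be
\beta=|K|^2/\Gamma-\Gamma f.\label{beta}
\ee
Substituting $r=\Gamma y$ in \eqref{GNC} now gives \eqref{NHG}, with $-\beta y^2dv^2$ in place of $-y^2dv^2$.

\subsection{The entropy above extremality}

By (A4) and $\zeta^I=0$, we have $\chi^I=k^i\psi_i^I+e^I$ with constants $e^I$. For rotationally invariant variations, \eqref{dZ} and \eqref{charges} then give
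\be
\delta Z=2\beta\,\delta\cA-16\pi\big(k^i\delta J_i+e^I\delta Q_I\big).\label{dZ2}
\ee
For variations among extremal horizons $\delta Z=0$, and \eqref{dZ2} is the known entropy law of near-horizon geometries \cite{HSS}. We apply it instead to $\delta z=z_T-z_0$.

The quantities $Z$, $\cA$, $J_i$ and $Q_I$ are integrals of smooth functions of $z$ and its first two derivatives. Their changes therefore equal their first variations up to $\cO(\varepsilon^2)$. The charges do not change, while $Z[z_0]=0$ and $Z[z_T]=2\kappa\int\Gamma\theta\,dA$ by \eqref{constraint}. Since $\varepsilon^2=o(T)$, we obtain
\be
\beta\,(S-S_\ext)=\frac\pi2\,T\int\Gamma\theta\,dA+o(T).\label{S1}
\ee

For the next section we replace $\Gamma$ by the positive solution $\Gamma_T$ of $\nabla\cdot(\nabla\Gamma_T+h\Gamma_T)=0$ for the data $z_T$, normalized to have the same integral as $\Gamma$ has on the extremal horizon. Consider the map
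\be
(u,u_0)\mapsto\Big(\nabla\cdot(\nabla u+hu)+u_0,\ \int u\,dA\Big)
\ee
from $C^{2,1/2}\times\mathbb R$ to $C^{0,1/2}\times\mathbb R$. It is injective and has index zero, so it is invertible. It changes by $\cO(\varepsilon)$ in norm when $z_0$ is replaced by $z_T$, and hence $\Gamma_T-\Gamma=\cO(\varepsilon)$ uniformly. We also have $\kappa\theta=\frac12\cE[z_T]=\cO(\varepsilon)$. The replacement therefore costs only $\cO(\varepsilon^2)$:
\be
\beta\,(S-S_\ext)=\frac\pi2\,T\,\Theta_T+o(T),\qquad\Theta_T\equiv\int\Gamma_T\,\theta\,dA.\label{S2}
\ee

\section{Lower bounds from light rays}\label{sec:global}

It remains to bound $\Theta_T$ from below and to find the sign of $\beta$. In the first three subsections we work with one black hole at a fixed $T>0$.

\subsection{Choosing the cut}

Consider the cut $\cC=\{r=0,\ v=w(x)\}$, with $w$ rotationally invariant. Its tangent vectors are $\pd_a+\pd_aw\,\pd_v$ and its induced metric is $\gamma$. Its transverse null normal is the past-directed vector $N$ dual to $dv-dw-\frac12|\nabla w|^2dr$. We have $g(N,\xi)=1$ and $g(N,m_i)=0$, so
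\be
g(N,\pd_t)=1.\label{energy}
\ee
On vectors tangent to the horizon, the spacetime Hessians of $v$, $w$ and $r$ are $\frac12\pd_rg_{\mu\nu}$, $\nabla_a\nabla_bw$ and zero respectively. The expansion of $\cC$ along $N$ is therefore
\be
\theta_\cC=\theta-\nabla^2w+h\cdot\nabla w-\kappa|\nabla w|^2.\label{cut}
\ee
The kernel of the adjoint of $\nabla^2-h\cdot\nabla$ is spanned by $\Gamma_T$. So if $\tilde\theta$ is any smooth invariant function with $\int\Gamma_T\tilde\theta\,dA=\Theta_T$, we can solve $\nabla^2w-h\cdot\nabla w=\theta-\tilde\theta$. Averaging over the rotations makes $w$ invariant. The resulting cut has
\be
\theta_\cC\le\tilde\theta.\label{prescribe}
\ee

We shall follow the null geodesics with initial tangent $N$ into the past, with affine parameter $s$. The normalization \eqref{energy} is conserved along them. Let ${\cal J}$ be the ratio of their cross-sectional area element to its initial value. Up to the first focal point, Raychaudhuri's equation and \eqref{NEC} imply that the expansion does not increase and that ${\cal J}^{1/n}$ is concave. Hence
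\be
{\cal J}\le\big(1+s\,\theta_\cC^+/n\big)^n,\qquad\theta_\cC^+=\max(\theta_\cC,0).\label{focus}
\ee

The geodesics that matter are the latest signals to reach $\cC$. Let $U$ be either a point of the flat end in case (a), or $\cB$ in case (b), and consider future-directed causal curves from $\mathbb R\times U$ to $\cC$. Such curves exist by (A2), and their departure times are bounded above by $\max_\cC t$. As functions of $t$ they are uniformly Lipschitz, because the metric is stationary and $\Sigma$ is compact apart from a possible flat end. By the Arzel\`a-Ascoli theorem, there is one that departs latest.

The initial point of this curve is not in the chronological past $I^-(\cC)$, since that set is open and a later departure would otherwise be possible. A causal curve from a point outside $I^-(\cC)$ to $\cC$ must be a null geodesic normal to $\cC$, with no focal point of $\cC$ in its interior \cite[Theorem 10.51]{ONeill}. It is not a horizon generator, so it is one of the geodesics with initial tangent $N$. The boundaries of $\Sigma$ cause no difficulty here. If the metric is extended slightly past them, a timelike curve that crosses the horizon cannot return, and one that crosses the tube can be restarted at its last crossing.

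\subsection{General asymptotics}

In case (b), let the latest signal leave the tube at time $t_0$. No point of $\cB_0=\{t_0\}\times\cB$ lies in $I^-(\cC)$, so by the same theorem the signal is normal to $\cB_0$ as well. Take a point $q$ on the signal close to $\cB_0$. The normal geodesics from $\cC$ and from $\cB_0$ form two null hypersurfaces, which are smooth near $q$ and tangent at $q$.

Points just to the past of the first hypersurface lie in $I^-(\cC)$, and the second hypersurface contains no such point. In the slice of constant $t$ through $q$, the wavefront of $\cC$ therefore touches the wavefront of $\cB_0$ from the inside. Comparing mean curvatures, we see that its outward past-directed expansion is at least as large. We let $q$ tend to $\cB_0$ and recall that the expansion does not increase with $s$. This gives
\be
\max_\cC\theta_\cC\ge b.
\ee
Choosing $\tilde\theta$ to be constant in \eqref{prescribe}, we conclude that
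\be
\Theta_T\ge b\int\Gamma_T\,dA.\label{Thb}
\ee

\subsection{Flat asymptotics}

In case (a) we show that every invariant cut satisfies the Willmore-type inequality
\be
\int(\theta_\cC^+)^n\,dA\ge n^n\,\Omega_n.\label{Willmore}
\ee
We first estimate the affine length $s(\bx)$ of the latest signal from a distant point $\bx$. There is a constant $c_0$ such that $|g(\pd_t,V)|\le c_0|dt(V)|$ for every causal vector $V$. Given $\eta\in(0,1)$, choose $\Lambda_\eta$ so large that, in the zone $|\bx|\ge\Lambda_\eta$, curves with coordinate speed $1/(1+\eta)$ are timelike and causal vectors obey
\be
|d\bx(V)|\le(1+\eta)|dt(V)|,\qquad|g(\pd_t,V)|\le(1+\eta)|dt(V)|.
\ee
Below, $C_\eta$ stands for various constants independent of $\bx$.

One can travel radially from $\bx$ to the sphere of radius $\Lambda_\eta$, and from there to $\cC$ in a bounded time. So the latest signal takes a time at most $(1+\eta)|\bx|+C_\eta$. It spends at least $(1-\eta)|\bx|-C_\eta$ of this time in the outer zone, and hence at most $2\eta|\bx|+C_\eta$ elsewhere. By \eqref{energy}, $ds\le(1+\eta)|dt|$ in the outer zone and $ds\le c_0|dt|$ everywhere. Thus
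\be
s(\bx)\le(1+c_1\eta)|\bx|+C_\eta,\qquad c_1=3+2c_0.\label{length}
\ee

Now project the geodesics from $\cC$ onto $\Sigma$ along $\pd_t$. We give $\Sigma$ the measure $\sqrt{-g}\,d^{n+1}x$, which is the contraction of the spacetime volume form with $\pd_t$. Let $N$ also denote the geodesic tangent, and let $Y_1,\dots,Y_n$ be the Jacobi fields that start from an orthonormal basis of $\cC$. They are orthogonal to $N$, so the Gram determinant gives
\be
|{\rm vol}(\pd_t,N,Y_1,\dots,Y_n)|=|g(\pd_t,N)|\sqrt{\det g(Y_a,Y_b)}={\cal J}.
\ee
The projection therefore has Jacobian ${\cal J}$ with respect to $ds\,dA$.

By \eqref{length}, the shell $\Lambda_\eta\le|\bx|\le\Lambda$ is covered by geodesic segments that have no interior focal point and have length at most $s_\Lambda=(1+c_1\eta)\Lambda+C_\eta$. Using \eqref{focus} to bound its volume, we find
\be
\frac{\Omega_n\Lambda^{n+1}}{n+1}\big(1+o(1)\big)\le\int dA\int_0^{s_\Lambda}\big(1+s\,\theta_\cC^+/n\big)^nds.
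\ee
We divide by $\Lambda^{n+1}$, send $\Lambda\to\infty$, and then send $\eta\to0$. This proves \eqref{Willmore}.

We apply it to the cut \eqref{prescribe} with
\be
\tilde\theta=\Theta_T\,\Gamma_T^{\frac1{n-1}}\Big/\int\Gamma_T^{\frac n{n-1}}dA.
\ee
If $\Theta_T\le0$, then $\theta_\cC^+=0$, which contradicts \eqref{Willmore}. So $\Theta_T>0$ and $\int\tilde\theta^{\,n}dA\ge n^n\Omega_n$, that is,
\be
\Theta_T\ge n\,\Omega_n^{1/n}\Big(\int\Gamma_T^{\frac n{n-1}}dA\Big)^{\frac{n-1}n}.\label{Tha}
\ee

\subsection{The sign of $\beta$}

Since $\Gamma_T\to\Gamma$, both \eqref{Thb} and \eqref{Tha} keep $\Theta_T$ away from zero as $T\to0$. Hence \eqref{S2} excludes $\beta=0$.

Suppose that $\beta<0$. In the throat of the black hole at temperature $T$, the function $y=r/\Gamma$ satisfies
\be
\Gamma\,g^{\mu\nu}\pd_\mu y\,\pd_\nu y=2\kappa y+y^2\Big(\frac{|\nabla\Gamma+\Gamma h|^2}\Gamma-\Gamma f\Big)=2\kappa y+\big(\beta+o(1)\big)y^2,
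\ee
by (A3) and \eqref{beta}. For small $T$ the hypersurface $y=4\kappa/|\beta|$ is then spacelike. All future-directed causal curves cross it in the same direction as $-\pd_r$, which is inward. The exterior points behind it could not send signals to the far region, contrary to (A2).

Thus $\beta>0$. It scales linearly with $\Gamma$, so we may set $\beta=1$. Then \eqref{S1} is \eqref{formula}. Inserting \eqref{Tha} or \eqref{Thb} into \eqref{S2} and letting $T\to0$ gives \eqref{sharp} or \eqref{general}. This completes the proof.

\subsection{A bound in terms of the entropy}

In four dimensions $\Gamma$ can be eliminated from \eqref{sharp}. Assume in addition that the near-horizon solution obeys the dominant energy condition, so that $\bar p\equiv\frac12\gamma^{ab}T_{ab}$ satisfies $|\bar p|\le\rho$. Integrating $\cE=0$ and using the Gauss-Bonnet theorem, we have
\be
\int\big(\tfrac12h^2+2\rho\big)dA\le8\pi.\label{GB}
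\ee
For $n=2$ the Einstein equations give $R_{vr}=-\bar p$. Also $h^2=|K|^2/\Gamma^2+|\nabla\log\Gamma|^2$, by \eqref{rigid}. Combining these with \eqref{Ricci} and \eqref{beta}, we find
\be
\int\frac{dA}\Gamma=\int\big(\tfrac12h^2-|\nabla\log\Gamma|^2+\bar p\big)dA\le8\pi.
\ee
If $K=0$, the middle integrand is at most $\rho$, and \eqref{GB} improves the bound to $4\pi$. H\"older's inequality gives $\cA^3\le(\int\Gamma^2dA)(\int\Gamma^{-1}dA)^2$, while \eqref{sharp} reads $W\ge\pi(4\pi\int\Gamma^2dA)^{1/2}$. For asymptotically flat black holes we therefore obtain
\be
W\ge2\sqrt\pi\,S_\ext^{3/2}\quad\hbox{in general},\qquad W\ge4\sqrt\pi\,S_\ext^{3/2}\quad\hbox{if }K=0.\label{4d}
\ee

\section{Gedanken experiments at all orders}\label{sec:ged}

We now adopt the framework of \cite{LWL} without change. The black holes form a family labelled by $T$ and by the full set of charges $Q$. The mass and entropy are smooth down to $T=0$ and obey the first law. We assume in addition that (A1)--(A4) hold at the initial charges.

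Then $W>0$, so $(S,Q)$ are good coordinates near the initial extremal solution. The function $M(S,Q)$ is smooth for $S\ge S_\ext(Q)$, with $\pd_SM=0$ and $\pd_S^2M=1/W$ on the boundary. The expansions of \cite{LWL} involve only its Taylor coefficients there, so we may extend it smoothly across the boundary in any way. A process in their sense ends with charges $Q'$ and mass $M(S',Q')$, where $S'\ge S$. Writing $\Delta=S'-S_\ext(Q')$, their one-step expansion with the remainder retained is
\be
X=\Delta^2\int_0^1(1-u)\,\pd_S^2M\big(S_\ext(Q')+u\Delta,\,Q'\big)\,du.
\ee
The second derivative is positive throughout a neighbourhood of the initial extremal solution. Hence $X\ge0$ for all sufficiently small processes, and in particular the coefficient of the square in \eqref{LWL} is positive.

The sign also justifies the use of $X\ge0$ as the criterion for a horizon. The mass increases strictly with $T$ near $T=0$, so each small $X\ge0$ is realized by exactly one near-extremal member of the family. For the black holes considered here, the all-order result of LWL thus holds with no hypothesis on $W$ and no appeal to a no-hair theorem.

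\section{Explicit black holes revisited}\label{sec:ex}

\subsection{Kerr-Newman and Reissner-Nordstr\"om}

The extremal KN black hole, with $a=J/M$, has \cite{BH}
\be
\Gamma=M^2+a^2\cos^2\vartheta,\qquad dA=(M^2+a^2)\sin\vartheta\,d\vartheta\,d\phi.
\ee
Let $\tilde r$ be the radial coordinate of the ingoing Kerr chart. On the horizon $\tilde r=M$ we have $g(\pd_{\tilde r},\xi)=\Gamma/(M^2+a^2)$. Hence $(M^2+a^2)\pd_{\tilde r}$ differs from $\Gamma N$ by a vector tangent to the horizon, and such a vector does not change the area of a cut. The coordinate spheres have area $4\pi(\tilde r^2+a^2)+\cO((\tilde r-M)^2)$, so the first variation of area gives $\int\Gamma\theta\,dA=8\pi M(M^2+a^2)$. Formula \eqref{formula} then yields
\be
W=4\pi^2M(M^2+a^2)=\frac{4\pi^2(M^4+J^2)}M,
\ee
which agrees with the value obtained thermodynamically in \cite{LWL}.

Let $W_*$ denote the right side of \eqref{sharp}. With $x=a^2/M^2\in[0,1]$, we find
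\be
\Big(\frac{W_*}W\Big)^2=\frac{1+\frac23x+\frac15x^2}{1+x}.
\ee
This lies between $4(1+\sqrt6)/15\approx0.92$ and $1$. The bound is therefore within five percent of the true value throughout the KN family.

For the RN black hole in any dimension, $\Gamma$ is constant and the areal radius is an affine parameter. Thus $\theta=n/r_h$, where $r_h$ is the horizon radius, and both sides of \eqref{sharp} equal $\frac\pi2n\Gamma\Omega_nr_h^{n-1}$. The constant in \eqref{sharp} is therefore optimal. In four dimensions the RN black hole also saturates the second inequality in \eqref{4d}.

\subsection{A black hole with negative $W$}

Consider the four-dimensional theory
\be
L=-\nu_1\nu_2(\pd\varphi)^2-\tfrac12\nu_1e^{2\nu_2\varphi}F_1^2-\tfrac12\nu_2e^{-2\nu_1\varphi}F_2^2,\qquad\nu_1+\nu_2=1.
\ee
It has the solutions
\begin{align}
ds^2&=-\frac{r^2-r_0^2}{\bar r^2}dt^2+\frac{\bar r^2\,dr^2}{r^2-r_0^2}+\bar r^2d\Omega^2,\qquad\bar r=(r+s_1)^{\nu_1}(r+s_2)^{\nu_2},\nn\\
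e^\varphi&=\frac{r+s_1}{r+s_2},\qquad F_i=\frac{q_i\,dr\wedge dt}{(r+s_i)^2},\qquad s_i=\sqrt{q_i^2+r_0^2},\qquad q_i>0.
\end{align}
For $\nu_i>0$ these are the known two-charge black holes (see e.g.\ \cite{Lu}), with the fields rescaled. The field equations and the solution are analytic in $\nu_1$, so it is a solution for all real $\nu_1$. The charges are $\nu_iq_i$, and
\be
M=\nu_1s_1+\nu_2s_2,\qquad S=\pi\,\bar r(r_0)^2,\qquad T=\frac{r_0}{2S}.
\ee
Expanding in $r_0$ at fixed $q_i$ gives
\be
W=4S_\ext^2\Big(\frac{\nu_1}{q_1}+\frac{\nu_2}{q_2}\Big).
\ee

For $\nu_i>0$, the second inequality in \eqref{4d} becomes $\nu_1/q_1+\nu_2/q_2\ge q_1^{-\nu_1}q_2^{-\nu_2}$, which is the inequality between arithmetic and geometric means. For $\nu_1=2$ and $\nu_2=-1$, the scalar and one vector are ghosts, and $W<0$ whenever $q_1>2q_2$. These black holes are asymptotically flat, have positive mass, and are smooth on and outside the horizon down to $T=0$. They satisfy every assumption except (A1). At extremality their areal radius decreases just outside the horizon, so $\theta<0$, which is the behaviour that focusing ruled out in Sec.~\ref{sec:global}.

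\section{Conclusion}\label{sec:con}

The all-order analysis of \cite{LWL} reduced the WCCC in gedanken experiments to the sign of $W$. We have shown that $W$ is a weighted average of the convergence of ingoing light at the horizon. It is positive because light arriving from the far region is already converging, and matter obeying the null energy condition can only focus it further. For asymptotically flat black holes this argument gives the sharp bound \eqref{sharp} and its four-dimensional consequence \eqref{4d}. These are also lower bounds on the Schwarzian coupling, and on the slope of the heat capacity at zero temperature.

Our result concerns gedanken experiments, and it is not a proof of the conjecture for general dynamical spacetimes. It also leaves out some black holes to which \eqref{LWL} applies. With charged hair, the charge on the horizon can vary while the total charge is fixed, and the last terms of \eqref{dZ2} no longer drop out. In higher-curvature gravity both the entropy and the focusing argument are modified. Extremal limits with vanishing area, or with convergence slower than \eqref{rate}, are not covered either. Finally, we do not claim that the first constant in \eqref{4d} is optimal. The extremal Kerr black hole has $W=2\sqrt{2\pi}\,S_\ext^{3/2}$, and it would be interesting to know whether this is the true minimum.

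\appendix
\section{Chern-Simons couplings}\label{app:CS}

In five-dimensional supergravities the Maxwell equations take the form
\be
\pd_\mu\big(\sqrt{-g}\,H_I^{\mu\nu}\big)=\tfrac18C_{IJK}\,\epsilon^{\nu\mu_1\mu_2\mu_3\mu_4}F^J_{\mu_1\mu_2}F^K_{\mu_3\mu_4},\qquad\epsilon^{vr123}=1,
\ee
with $C_{IJK}$ constant and symmetric. The stress tensor is unchanged, so Sec.~\ref{sec:global} is unaffected. We show that Sec.~\ref{sec:local} also goes through when the $A^I$ are globally defined invariant one-forms. We regard densities on $\cH$ as three-forms.

\begin{itemize}
\item {\bf Variation.} We add $\frac12\gamma^{-1/2}C_{IJK}\chi^J\epsilon^{bcd}B^K_{cd}$ to the definition of $j_I^b$. Then \eqref{weights} still holds, and so does \eqref{dZ} after the replacement
\be
\delta\hat\sigma_I\to\delta\hat\sigma_I+C_{IJK}\,\delta a^J\wedge B^K.\label{replace}
\ee

\item {\bf Symmetry.} On a three-manifold, $C_{IJK}\,\iota_VB^J\wedge B^K=0$ for every $V$, and $C_{IJK}\chi^Id\chi^J\wedge B^K$ is exact. The new term therefore contributes to neither of the variations used in Sec.~\ref{sec:rigid}. Once $\zeta^I=0$, the first of these identities also shows that the new part of $j_I$ is divergence free. Hence \eqref{rigid} follows as before.

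\item {\bf Charges.} The conserved charges are now
\begin{align}
Q_I&=\frac1{8\pi}\int\big(\hat\sigma_I+\tfrac12C_{IJK}\,a^J\wedge B^K\big),\nn\\
J_i&=\frac1{16\pi}\int\Big(\hat h\cdot m_i+2\psi_i^I\big(\hat\sigma_I+\tfrac13C_{IJK}\,a^J\wedge B^K\big)\Big).
\end{align}
Conservation of $J_i$ uses the identity $C_{IJK}\,d(\psi_i^IA^J\wedge F^K)=\frac32C_{IJK}\psi_i^IF^J\wedge F^K$, which holds on invariant hypersurfaces. Integration by parts, together with $\iota_{m_i}(B^I\wedge a^J\wedge\delta a^K)=0$, gives
\be
\delta\int C_{IJK}\,\psi_i^I\,a^J\wedge B^K=3\int C_{IJK}\,\psi_i^I\,\delta a^J\wedge B^K.
\ee
Thus $\delta Q_I$ and $\delta J_i$ are modified by exactly the replacement \eqref{replace}.
\end{itemize}
Equation \eqref{dZ2} therefore holds unchanged, and so do \eqref{formula}, \eqref{general} and \eqref{sharp}.

\end{document}
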